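\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cro}{\operatorname{cr}}

\begin{document}

\title{Expected running time of the Douglas--Peucker algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Douglas--Peucker algorithm simplifies a polygonal path
$S_0,\ldots,S_n$ by splitting it recursively at the vertex farthest from
its chord. Its running time $T$ can be quadratic in $n$, and is commonly
said to be of order $n\log M$ on average, where $M$ is the size of the
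output. We prove that
$$\EE T\le C\,n\log(1+\EE M)$$
for every random walk, and more generally whenever the steps of the path
are exchangeable. The constant $C$ is absolute: it does not depend on the
step distribution, the dimension, the tolerance or the rule for breaking
ties. No moments are assumed, distances may be measured to the line or to
the segment, and the bound is sharp for every output size. The same bound
holds for the graph of a fractional Brownian motion, with a constant
depending on the Hurst index.
\end{abstract}

\section{Introduction}

Many recursive algorithms are slow in the worst case and fast on typical
inputs. The standard example is Quicksort \cite{Hoare}. On randomly
ordered data its splitting point is uniform and the two parts are again
randomly ordered, so the expected cost satisfies a closed recursion and is
of order $n\log n$. This argument is not available when the splitting
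point is the location of a maximum of a random path. Both parts are then
conditioned on the value of that maximum, and each later split adds a
further constraint.

Our subject is an algorithm of the second kind, due to Ramer \cite{Ramer}
and to Douglas and Peucker \cite{DP} (see also \cite{DH}). It is the
standard method for simplifying curves in cartography, and is widely
applied to contours and trajectories. Let $X_1,\ldots,X_n$ be vectors in a
real separable Hilbert space $\cH$, which without loss of generality has
dimension at least two. Set $S_k=X_1+\cdots+X_k$ and fix a tolerance
$\eps\ge0$. For $i<j$, the \emph{chord} $\Gamma_{ij}$ is either the line
through $S_i$ and $S_j$ (the \emph{line version}) or the segment joining
them (the \emph{segment version}). It is a point when $S_i=S_j$. The call
$(i,j)$ computes
\begin{equation}\label{eq:h}
h=\max_{i\le k\le j}\dist(S_k,\Gamma_{ij}).
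\end{equation}
If $h\le\eps$, it outputs the edge $S_iS_j$. Otherwise it selects an index
$k$ attaining the maximum and makes the calls $(i,k)$ and $(k,j)$, its
\emph{children}. The first call is $(0,n)$, and ties may be broken by any
measurable rule. We write $M$ for the number of output edges, so that
there are $2M-1$ calls, and
\begin{equation}\label{eq:T}
T=\sum_{\text{calls }(i,j)}(j-i).
\end{equation}
Up to a constant factor, $T$ is the running time when one distance is
evaluated at unit cost. Logarithms are in base two, and $C,c$ denote
positive absolute constants whose values may change.

In the worst case $T$ is of order $n^2$. For this reason Hershberger and
Snoeyink \cite{HS92,HS98} gave other implementations, based on convex hull
data structures, which take time $O(n\log n)$ and $O(n\log^*n)$ for the
line version on planar paths without self-intersections. The plain
recursion nevertheless remains the one in common use, and its expected
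cost is routinely quoted as being about $n\log M$; see for instance the
survey \cite{HG}. This estimate is folklore rather than a formally posed
conjecture. It is what the analogy with Quicksort gives if the splitting
points are \emph{assumed} to be uniform. For the graph of a one-dimensional
walk with exchangeable steps there is some basis for this at the first
call: by the cyclic shift argument going back to Sparre Andersen
\cite{SA}, the highest point above the chord, when unique, is uniformly
located. That argument does not apply to later calls, whose pieces are
confined to strips chosen by earlier ones. We know of no previous proof of
the estimate, even for the planar Gaussian walk.

Our main result establishes it for an arbitrary collection of steps taken
in random order.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that, if $X_1,\ldots,X_n$ are
exchangeable, then for either version of the algorithm and every
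$\eps\ge0$,
\begin{equation}\label{upper}
\EE T\le C\,n\log(1+\EE M)\le C\,n\log(1+n).
\end{equation}
Conversely, for all $1\le m\le n$ there are exchangeable steps in $\RR^2$
such that, with $\eps=0$, we have $M=m$ and
\begin{equation}\label{lower}
\EE T\ge\tfrac14\,n\log(1+m).
\end{equation}
\end{theorem}

\begin{remark}
The theorem covers random walks with heavy tails, drift or atoms, their
bridges, and their graphs. If the steps are i.i.d.\ with a density in
$\RR^d$, $d\ge2$, and $\eps=0$, then $M=n$ and $T\ge n\log(2n)$ by
\eqref{kraft} below. Hence $\EE T\asymp n\log(2n)$ for every such walk. If
the steps are i.i.d.\ and centered with $\EE\|X_1\|^2=1$, and $\eps>0$,
then $\EE M\le1+4n/\eps^2$. This follows from \eqref{mart} below, because
each output edge is longer than $\eps$ unless $M=1$. In this case
$\EE T\le Cn\log(2+n/\eps^2)$.
\end{remark}

\begin{remark}
Stationarity of the steps is not enough. The zigzag
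$S_k=(k,\pm((-1)^k-1))$, with one fair random sign, has stationary steps.
In the line version with $\eps=0$ and ties broken in favor of the smallest
index, each split removes a single step, so $T\ge n^2/2$.
\end{remark}

The method does extend to the usual Gaussian model of a rough profile,
whose steps are correlated at all distances.

\begin{theorem}\label{thm-fbm}
Let $Y$ be a fractional Brownian motion of Hurst index $H\in(0,1)$, and let
$S_k=(\alpha k,\beta Y(k))$ with $\alpha,\beta>0$. Then, for either version
and every $\eps\ge0$,
$$\EE T\le C_H\,n\log(1+\EE M),$$
where $C_H$ depends only on $H$.
\end{theorem}

Neither proof describes the conditional law of the path inside a call.
Successive calls interact through the directions of their chords, and we
remove this interaction by allowing all directions at once. For $v\in\cH$,
let
$$|x|_v=\dist(x,\RR v),$$
so that $|x|_0=\|x\|$. An \emph{interval} is a set $J$ of consecutive
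steps, and its \emph{displacement} is $X(J)=\sum_{l\in J}X_l$. For an
interval $B$, possibly empty, put
$$\diam_v(B)=\max\{|X(J)|_v: J\subset B\text{ an interval}\}.$$
We say that $x\in\cH$ is \emph{large for $B$} if
\begin{equation}\label{large}
|x|_v>\tfrac16\diam_v(B)\qquad\text{for some }v\in\cH .
\end{equation}
We identify the call $(i,j)$ with the interval $\{i+1,\ldots,j\}$. The
following deterministic fact is all that we use about the choice of the
splitting points.

\begin{proposition}\label{prop-chain}
Let $Q_0\supset Q_1\supset\cdots\supset Q_L$ be calls, each a child of the
preceding one, and let $B\subset Q_L$ be an interval. Then at least
$\lfloor L/3\rfloor$ of the discarded intervals $Q_{a-1}\setminus Q_a$,
$1\le a\le L$, have a displacement which is large for $B$.
\end{proposition}

Thus a long succession of unbalanced splits forces many disjoint pieces of
the path to be comparable in size with a much longer piece. This event
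makes no reference to the algorithm, and we show that it is unlikely.

\section{Proof of Proposition \ref{prop-chain}}

Consider a call $(i,j)$ which contains $B$ and is split at $k$. Let
$u=S_j-S_i$, and let $h>0$ be as in \eqref{eq:h}. Every vertex of the call
is within distance $h$ of the chord, so in both versions
\begin{equation}\label{width}
\diam_u(B)\le2h .
\end{equation}
In the line version the displacements of both children satisfy $|x|_u=h$.
Hence every discarded interval has a large displacement.

In the segment version it suffices to rule out three consecutive splits
whose discarded displacements all fail to be large for $B$. Suppose there
are three such splits. Two of them discard on the same side, with at most
one split, on the other side, between them. Reversing the path if needed,
we assume that these two discard on the right. Let the earlier one split
$(i,j)$ at $k$, and put $x=S_k-S_j$ and $D=\diam_0(B)$. Since $x$ is not
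large, \eqref{width} gives
$$0<h\le\|x\|\le D/6,\qquad |x|_u\le h/3 .$$
The vertices of $B$ lie within $h$ of a segment of length $\|u\|$.
Therefore $D\le\|u\|+2h$, and $\|u\|\ge2D/3$.

We now locate the point of the chord nearest to $S_k$. It is not interior,
for then $h=|x|_u$. It is not $S_i$, for then $h=\|u+x\|\ge D/2$. So it is
$S_j$. Consequently $h=\|x\|$ and $\langle x,u\rangle\ge0$, and
\begin{equation}\label{angle}
\angle(x,u)\le\arcsin(1/3)<20^\circ .
\end{equation}
Every point $z$ of the chord satisfies $\langle z-S_j,x\rangle\le0$, and
every vertex of the call is within $\|x\|$ of such a point. It follows that
\begin{equation}\label{support}
\langle S_l-S_k,x\rangle\le0,\qquad i\le l\le j .
\end{equation}

The later of the two splits divides a call $(i',k)$ at some $k'$. Here
$\|S_{i'}-S_i\|\le D/6$, because either $i'=i$ or the steps between $i$ and
$i'$ were discarded by the intermediate split. Put $u'=S_k-S_{i'}$ and
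$x'=S_{k'}-S_k$. The argument above shows that $x'\ne0$ and that
\eqref{angle} holds for $x',u'$. Moreover $\|u'-u\|\le D/3\le\|u\|/2$, so
$\angle(u,u')\le30^\circ$. Thus $\angle(x,x')<70^\circ$, which contradicts
\eqref{support} with $l=k'$. \qed

\section{Proof of Theorem \ref{thm-main}}

Condition \eqref{large} involves a continuum of seminorms. Our first lemma
replaces them by the norm and by one seminorm read off from half of the
interval. This is why the final constant does not depend on the dimension.

\begin{lemma}\label{lem-two}
Let $B$ be the union of adjacent intervals $B_1$ and $B_2$. For $p=1,2$,
let $v_p$ be a displacement of a subinterval of $B_p$ with
$\|v_p\|=\diam_0(B_p)$. If $x$ is large for $B$, then for
$(p,q)=(1,2)$ or $(p,q)=(2,1)$,
\begin{equation}\label{two}
\|x\|>\tfrac1{24}\diam_0(B_p)\qquad\text{or}\qquad
|x|_{v_p}>\tfrac1{24}\diam_{v_p}(B_q).
\end{equation}
\end{lemma}

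\begin{proof}
Choose $p$ so that $a=\|v_p\|\ge\|v_q\|$, and suppose that both
inequalities in \eqref{two} fail. If $a=0$ then $x=0$, which is not large.
So let $a>0$. Clearly \eqref{large} fails for $v=0$. Fix $v\ne0$, let
$\Delta=\diam_v(B)$, and let $\theta$ be the angle between the lines
$\RR v$ and $\RR v_p$. Then $\sin\theta=|v_p|_v/a\le\Delta/a$. Decomposing a
vector $y$ along either of the two lines, we get
$$\big|\,|y|_v-|y|_{v_p}\big|\le\|y\|\sin\theta\le\|y\|\Delta/a .$$
For displacements $y$ of subintervals of $B_q$ we have $\|y\|\le a$, so this
yields $\diam_{v_p}(B_q)\le2\Delta$. For $y=x$ it then yields
$$|x|_v\le\frac{2\Delta}{24}+\frac{\Delta}{24}\le\frac\Delta6 .$$
Hence $x$ is not large.
\end{proof}

For an interval $A$, let $\cro_v(A,\rho)$ be the largest number of disjoint
intervals $J\subset A$ with $|X(J)|_v>\rho$. The second lemma is the
probabilistic part of the argument. The function $\Phi$ in its proof is a
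finite population analogue of the one that Pruitt \cite{Pruitt} used to
estimate exit times of random walks.

\begin{lemma}\label{lem-cross}
Let $x_1,\ldots,x_N\in\cH$ be fixed. Give them independent times, uniformly
distributed on the union of two disjoint real intervals of equal length.
Let $A$ and $B$ be the sequences of vectors falling in the first and in the
second of these, each listed in order of time. Then for every fixed
$v\in\cH$,
$$\EE\,\cro_v\big(A,\tfrac1{24}\diam_v(B)\big)\le C_1,$$
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Projecting onto $v^\perp$, we may assume that $v=0$. Write
$R=\diam_0(B)$. For $r>0$, define
$$\Phi(r)=\min_{I\subset\{1,\ldots,N\}}\Big\{|I|
+\frac1{r^2}\sum_{i\notin I}\|x_i\|^2
+\frac1r\Big\|\sum_{i\notin I}x_i\Big\|\Big\},$$
and let $\Phi(0)$ be the number of nonzero $x_i$. The function $\Phi$ is
non-increasing on $[0,\infty)$. We shall show that
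\begin{align}
\EE[\cro_0(A,R/24)\mid B]&\le C(1+\Phi(R)),\label{cross-up}\\
\PP(R\le r)&\le Ce^{-c\Phi(r)}\qquad\text{for each fixed }r\ge0 .
\label{small-ball}
\end{align}
These two bounds imply the lemma. Indeed, $R$ takes finitely many values.
Applying \eqref{small-ball} to the largest value $r$ with $\Phi(r)\ge t$
gives $\PP(\Phi(R)\ge t)\le Ce^{-ct}$, and hence $\EE\Phi(R)\le C$.

\smallskip
\emph{Proof of \eqref{cross-up}.} Let $(W_l)_{0\le l\le p}$ be a square
integrable martingale in $\cH$ with $W_0=0$. Consider the successive times
at which it is more than $\rho/2$ away from its value at the previous such
time, starting from time $0$. Each interval $(l,l']$ with
$\|W_{l'}-W_l\|>\rho$ contains one of these times. By orthogonality of the
increments between stopping times,
\begin{equation}\label{mart}
\EE\max\#\{\text{disjoint }(l,l']:\|W_{l'}-W_l\|>\rho\}
\le\frac{4\,\EE\|W_p\|^2}{\rho^2}.
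\end{equation}

Next, let $Z_l$ be the partial sums of fixed vectors $y_1,\ldots,y_p$ taken
in uniformly random order. Put $\sigma=\sum y_i$ and $V=\sum\|y_i\|^2$. In
the Doob decomposition $Z=W+U$ we have $\EE\|W_p\|^2\le V$ and
$U_{l+1}-U_l=(\sigma-Z_l)/(p-l)$. With $s=p-l$, the vector $\sigma-Z_l$ is
the sum of a sample of size $s$ drawn without replacement. Its mean is
$s\sigma/p$ and its variance is at most $sV/p$. The expected total
variation of $U$ is therefore at most
$$\sum_{s=1}^p\Big(\frac{\|\sigma\|}p+\sqrt{\frac V{ps}}\Big)
\le\|\sigma\|+2\sqrt V .$$
If $Z$ moves by more than $\rho$ over an interval, then $W$ or $U$ moves by
more than $\rho/2$. So the expected maximal number of disjoint intervals
over which $Z$ moves by more than $\rho$ is at most
\begin{equation}\label{perm}
\frac{16V}{\rho^2}+\frac{2(\|\sigma\|+2\sqrt V)}\rho .
\end{equation}

Now condition on the indices falling in $B$ and on their times. If $R=0$,
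then \eqref{cross-up} is clear. Otherwise let $I$ attain the minimum in
$\Phi=\Phi(R)$. Among disjoint subintervals of $A$, at most $|I|\le\Phi$
contain an index from $I$. The others remain intervals when these indices
are deleted from $A$. The remaining vectors are in uniformly random order,
and they satisfy $V\le\Phi R^2$ and
$$\|\sigma\|=\Big\|\sum_{i\notin I}x_i-\sum_{i\in B}x_i
+\sum_{i\in B\cap I}x_i\Big\|\le(2\Phi+1)R .$$
Here we used that each vector in $B$, as well as their sum, has norm at
most $R$. Thus \eqref{cross-up} follows from \eqref{perm} with $\rho=R/24$.

\smallskip
\emph{Proof of \eqref{small-ball}.} For $r=0$ the probability equals
$2^{-\Phi(0)}$. For $r>0$, set
$$I=\{i:\|x_i\|>r\},\quad V=\sum_{i\notin I}\|x_i\|^2,\quad
F=|I|+\frac V{r^2},\quad
G=\frac1r\Big\|\sum_{i\notin I}x_i\Big\|,$$
so that $\Phi(r)\le F+G$. The time of $x_i$ is determined by its relative
position within its real interval and by an independent fair sign $\xi_i$,
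equal to $1$ when $x_i$ falls in $B$. Condition on the relative positions,
and list the indices outside $I$ in their order. On the event $\{R\le r\}$
we have $\xi_i=-1$ for all $i\in I$. On the same event, every run $J$ of
consecutive indices in the list satisfies
\begin{equation}\label{run}
\Big\|\sum_{i\in J}(1+\xi_i)x_i\Big\|\le2r .
\end{equation}

The list contains at least $V/(9r^2)-1$ disjoint runs with
$8r^2\le\sum_{i\in J}\|x_i\|^2<9r^2$. For such a run, the variable
$\zeta=\|\sum_{i\in J}\xi_ix_i\|^2$ has $\EE\zeta\ge8r^2$ and
$\EE\zeta^2\le3(\EE\zeta)^2$. By the Paley--Zygmund inequality,
$\PP(\zeta>4r^2)\ge1/12$. When $\zeta>4r^2$, inequality \eqref{run} cannot
hold for both $\xi$ and $-\xi$. Hence \eqref{run} fails with probability at
least $1/24$, independently for different runs, and
$$\PP(R\le r)\le2^{-|I|}(23/24)^{V/(9r^2)-1}\le Ce^{-cF}.$$
This proves \eqref{small-ball} when $F\ge\Phi(r)/2$.

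In the remaining case $G\ge\Phi(r)/2>F$, and we may assume that $G\ge4$.
Let $e$ be the unit vector in the direction of $\sum_{i\notin I}x_i$.
Applied to the entire list, \eqref{run} gives
$$\sum_{i\notin I}\xi_i\langle x_i,e\rangle\le2r-Gr\le-Gr/2 .$$
By Hoeffding's inequality, this has probability at most
$\exp(-G^2r^2/(8V))\le\exp(-G/8)$.
\end{proof}

\subsection{Upper bound}

Give the vectors $X_1,\ldots,X_n$ independent uniform times in $(0,1]$,
independently of their values, and relist them in order of time. By
exchangeability this does not change the law of the path. (The device is
standard for processes with exchangeable increments; see
\cite{Kallenberg}.) By Jensen's inequality it suffices to prove
\eqref{upper} conditionally on the vectors, so from now on only the times
are random. Denote the ordered times by $t_1<\cdots<t_n$, and put $t_0=0$.
The call $(i,j)$ \emph{occupies} the real interval $(t_i,t_j]$.

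Let $K\ge2$ be the least integer with $2^K\ge n$. Fix $2\le k\le K$ and put
$\delta=2^{-k}$. We refer to the intervals $(a\delta,(a+1)\delta]$,
$a\in\mathbb Z$, as \emph{cells}, and we use the same letter for a cell and
for the interval of steps whose times lie in it. A call has \emph{scale}
$k$ if $3\delta<t_j-t_i\le6\delta$. Let $T_k$ be the contribution of these
calls to \eqref{eq:T}.

A \emph{core} is a union $B=B_1\cup B_2$ of two adjacent cells in $(0,1]$,
so there are at most $2^k$ cores. The \emph{window} of $B$ consists of $B$
and the four cells on either side of it. Let $\nu_B$ be the number of steps
in this window, and let $L_B$ be the number of calls of scale $k$ that
occupy an interval containing $B$. Every call of scale $k$ is counted by at
least one $L_B$, and it then lies within the window of $B$. We claim that
\begin{equation}\label{chain}
\EE[L_B\mid\nu_B]\le C_2:=21+96\,C_1 .
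\end{equation}

The calls counted by $L_B$ are nested, and any call between two of them is
also counted. They therefore form a chain as in Proposition
\ref{prop-chain}. Its discarded intervals are disjoint and lie in the eight
outer cells of the window. At least $L_B/3-1$ of them have a displacement
which is large for $B$, and at most six of them straddle a boundary between
two cells. By Lemma \ref{lem-two},
\begin{multline}\label{chain2}
\frac{L_B}3-1\le6+\sum_A\sum_{(p,q)}\Big[
\cro_0\big(A,\tfrac1{24}\diam_0(B_p)\big)\\
+\cro_{v_p}\big(A,\tfrac1{24}\diam_{v_p}(B_q)\big)\Big],
\end{multline}
where $A$ ranges over the outer cells and $(p,q)$ over $(1,2)$ and $(2,1)$.
We choose $v_p$ as a function of the ordered steps in $B_p$ alone.

Cells outside $(0,1]$ contribute nothing to \eqref{chain2}. For a term of
the second type, condition on the set of vectors falling in $A\cup B_q$ and
on the times of all other vectors. This determines both $\nu_B$ and $v_p$,
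while the remaining times are independent and uniform on $A\cup B_q$. By
Lemma \ref{lem-cross}, the conditional mean of the term is at most $C_1$.
The same holds for terms of the first type, with $B_p$ in place of $B_q$.
There are $32$ terms in all, and \eqref{chain} follows.

The variable $\nu_B$ is binomial, with mean and variance at most
$\lambda=10n2^{-k}$. Since $T_k\le\sum_BL_B\nu_B$, the bound \eqref{chain}
gives $\EE T_k\le10\,C_2n$. There are fewer than $2M$ calls, so we also have
$$T_k\le4\lambda M+\sum_BL_B(\nu_B-2\lambda)^+ .$$
Moreover $(\nu_B-2\lambda)^+\le(\nu_B-\EE\nu_B)^2/(4\lambda)$, and the right
side has mean at most $1/4$. Using \eqref{chain} once more, we arrive at
$$\EE T_k\le\min\{10\,C_2n,\ 40\,n2^{-k}\EE M\}+C_22^{k-2}.$$
As $2^K\le4n$ and $\EE M\ge1$, summation over $k$ gives
\begin{equation}\label{coarse}
\sum_{k=2}^K\EE T_k\le Cn\log(1+\EE M).
\end{equation}

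Every call not accounted for in \eqref{coarse} has $t_j-t_i\le3/n$. By
induction, a call with $s$ steps contributes at most $s^2$ to $T$, together
with all its descendants. Applying this to the maximal remaining calls, we
see that all remaining calls contribute at most
$$\#\{(l,l'):1\le l,l'\le n,\ |t_l-t_{l'}|\le3/n\}.$$
The mean of this quantity is at most $7n$. Together with \eqref{coarse},
this proves \eqref{upper}.

\subsection{Lower bound}

Let the output edges comprise $s_1,\ldots,s_M$ steps and lie at depths
$d_1,\ldots,d_M$ of the recursion tree. Then $T=\sum_as_a(d_a+1)$ and
$\sum_a2^{-d_a}=1$. By Gibbs' inequality and then Jensen's inequality, every
path satisfies
\begin{equation}\label{kraft}
T\ge n+\sum_{a=1}^Ms_a\log\frac n{s_a}
\ge n+n\log\frac{n^2}{\sum_as_a^2}.
\end{equation}

Take $m$ pairwise non-parallel nonzero vectors in $\RR^2$ and $n-m$ zero
vectors, in uniformly random order, and let $\eps=0$. All vertices of an
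output call lie on its chord, so the call contains at most one nonzero
step. It contains at least one, because either it is the first call or its
displacement is nonzero. Hence $M=m$.

Let $g_0,\ldots,g_m$ be the spacings into which the positions of the nonzero
steps divide $[0,n+1]$. They are identically distributed, and
$\PP(g_0>s)\le(1-m/n)^s$ for integers $s\ge0$, so $\EE g_0^2\le2n^2/m^2$.
Since $s_a\le g_{a-1}+g_a$, we get $\EE\sum_as_a^2\le8n^2/m$. Now
\eqref{kraft}, Jensen's inequality and the trivial bound $T\ge n$ yield
$$\EE T\ge n\max\{1,\log m-2\}\ge\tfrac14\,n\log(1+m),$$
which is \eqref{lower}. \qed

\section{Proof of Theorem \ref{thm-fbm}}

Fix $\gamma=H/2$ and an integer $q>1+2/\gamma$. We use the cells, cores and
windows of Section 3.1, now with the deterministic times $t_l=l$ and the
cell lengths $\delta=q2^k$, $k\ge0$. The main point is again to bound
$\EE L_B$ uniformly.

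In the plane, each seminorm $|\cdot|_v$ with $v\ne0$ is the absolute value
of a linear functional. If \eqref{large} holds with $v=0$, then it also
holds with a nonzero $v$ orthogonal to $x$. So if $x$ is large for a core
$B=B_1\cup B_2$, there is a linear functional $\ell$ with
\begin{equation}\label{functional}
|\ell(x)|>\Delta/6,\qquad
\Delta:=\max\{|\ell(X(J))|:J\subset B_1\text{ an interval}\}.
\end{equation}
This property is preserved by invertible linear maps. By self-similarity
and stationarity of increments, we may therefore take $B_1=(0,1]$, with the
path equal to the graph of a two-sided fractional Brownian motion $Y$
sampled on a grid that contains $q^{-1}\mathbb Z\cap[0,1]$. The window is
then $(-4,6]$.

Let $R$ be the $\gamma$-H\"older constant of $Y$ on $[-4,6]$, and put
$$w=\max_{1\le a<q}\Big|Y(a/q)-\frac aq\,Y(1)\Big| .$$
All moments of $R$ are finite. The $q-1$ variables inside the maximum form a
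non-degenerate Gaussian vector, so $\PP(w\le r)\le C_Hr^{q-1}$. Thus
$\EE w^{-2/\gamma}<\infty$, and by the Cauchy--Schwarz inequality,
$\EE(R/w)^{1/\gamma}<\infty$.

For any $\ell$ we have $|\ell(1,Y(1))|\le\Delta$. We also have
$|\ell(0,w)|\le\Delta$, since up to sign $(0,w)$ is the difference between a
vertex of $B_1$ and a point of the segment joining its endpoints. If
$x=(s,z)$ is the displacement of an interval of the window with duration
$s\le1$, it follows that
$$|\ell(x)|\le\Delta\Big(s+\frac{|z-sY(1)|}w\Big)
\le\Delta\,s^\gamma\Big(1+\frac{2R}w\Big).$$
By \eqref{functional}, an interval with a large displacement has duration at
least $(6+12R/w)^{-1/\gamma}$. The discarded intervals of a chain have total
duration at most $8$. Proposition \ref{prop-chain} therefore gives
$$\EE L_B\le3+24\,\EE(6+12R/w)^{1/\gamma}=:C_H'<\infty .$$

Return to the original units. There are at most $n/\delta$ cores of cell
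length $\delta$, and each call of the corresponding scale has at most
$6\delta$ steps. The expected contribution of these calls to $T$ is thus at
most
$$\min\{6\,C_H'n,\ 12\,\delta\,\EE M\}.$$
The sum of these bounds over $\delta=q2^k\le n$ is at most
$C_Hn\log(1+\EE M)$. The remaining calls have at most $3q$ steps each, and
contribute at most $3qn$ in total. \qed

\end{document}
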